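\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern, amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}

\title{Constant mean curvature $1/2$ annuli in $\H^2 \times \R$\\ with prescribed vertical ends}
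\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent \itshape We solve the Plateau problem at infinity for constant mean curvature $1/2$ annuli in $\H^2 \times \R$ with two vertical ends and positive flux. Any two $\Cc^2$ functions on the circle which induce the same positive flux are the values at infinity of a complete Alexandrov embedded annulus. No smallness or symmetry is assumed. In particular, the two ends can be asymptotically rotational around any two vertical axes. The proof is a degree argument, in which compactness comes from counting the contacts of an annulus with horocylinders.
\end{abstract}

\noindent \textit{Mathematics Subject Classification:} \emph{53A10, 53C42}.

\section{Introduction}

Surfaces of constant mean curvature (CMC) $1/2$ in $\H^2 \times \R$ are very flexible at infinity. The basic examples are rotational \cite{SETo}. They are the hyperboloid $S_0$, an entire graph of height $2\cosh(\rho/2)$ at distance $\rho$ from the axis, and a family of annuli $A_\beta$, which are embedded for $0<\beta<1$. All their ends are \emph{vertical}: they leave every horizontal slab. More generally a vertical end may have height
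\[
\pm 2e^{\gamma(\theta)} \cosh \frac{\rho}{2}+ O(1),
\]
where $\gamma$ is a function on the circle. Following S.~Cartier and L.~Hauswirth \cite{CaHa}, we call $\gamma$ the \emph{value at infinity} of the end. Then $2\gamma$ is the asymptotic horizontal distance from the end to the hyperboloid.

Non rotational vertical ends with compact boundary were constructed by M.~F.~Elbert, B.~Nelli and R.~S\'a~Earp \cite{ElNeSE}. Complete non rotational annuli with vertical ends were found in \cite{CaHa} by the implicit function theorem. There it is shown that the two constant values at infinity of $A_\beta$ can be perturbed freely, subject only to the conservation of the vertical flux. That theory is local, and the pairs it produces are close to the values of a rotational annulus. The horizontal annuli of B.~Daniel and L.~Hauswirth \cite{DaHa} have ends of another type.

We prove the global statement. The $L^2$-norm below is taken for the probability measure on $\S^1$.

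\begin{theorem*}[Theorem~\ref{thm:main}]
Let $\gamma_+, \gamma_- \in \Cc^2(\S^1)$ satisfy
\[
|e^{-\gamma_+}|_{L^2(\S^1)}= |e^{-\gamma_-}|_{L^2(\S^1)}< 1.
\]
There exists a properly immersed, Alexandrov embedded CMC-$1/2$ annulus whose top and bottom ends are vertical graphs with values at infinity $\gamma_+$ and $\gamma_-$.
\end{theorem*}

An end with value $\gamma$ has flux $2\pi(1- |e^{-\gamma}|_{L^2(\S^1)}^2)$, see \cite{CaHa} and Proposition~\ref{prop:ends}. So the equality of the norms is necessary, and the inequality says that the flux is positive, as it is for the embedded rotational annuli. In this range the flux is therefore the only obstruction. Minimal annuli in $\H^2 \times \R$ behave differently: L.~Ferrer, F.~Mart\'in, R.~Mazzeo and M.~M.~Rodr\'iguez \cite{FMMR} showed that their two curves at infinity cannot both be fully prescribed.

The annuli with non aligned ends of \cite{CaHa} have two nearby axes. This restriction disappears.

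\begin{theorem*}[Theorem~\ref{thm:axes}]
Given $\beta \in (0,1)$ and any two vertical geodesics, there is an Alexandrov embedded CMC-$1/2$ annulus whose top end is asymptotic to a copy of $A_\beta$ around the first geodesic, and whose bottom end is asymptotic to a copy of $A_\beta$ around the second one.
\end{theorem*}

The annuli are unstable, so they cannot be obtained by minimization. We first solve a Plateau problem between two distant slices. The method is the degree theory of B.~White \cite{Wh}, which was applied to minimal annuli in $\R^3$ by W.~H.~Meeks and B.~White \cite{MeWh}, and in $\H^2\times \R$ in \cite{FMMR}. The work lies in estimates that do not depend on the distance between the slices.

In Sections~\ref{sec:radial} and~\ref{sec:compact}, explicit barriers and Alexandrov reflection show that the compact annuli split into wide and narrow ones. The flux then forces the neck of a narrow annulus to stay in a fixed compact set. In Section~\ref{sec:curv} we count the contacts with horocylinders. The count shows that curvature can only concentrate if the whole neck collapses, which the flux forbids. Counting tangencies with a foliation in order to bound curvature is an idea of T.~Rad\'o's type, used for instance by P.~Collin, L.~Hauswirth and M.~H.~Nguyen \cite{CoHaNg} for minimal annuli. The degree is computed in Section~\ref{sec:exist}.

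Three questions are left open. We do not prove uniqueness, we do not exclude self-intersections in a compact region, and we do not treat non positive flux.

\subsection*{Notations}

We use cylindrical coordinates $(\rho, \theta, t)$ on $\H^2 \times \R$, with metric $d\rho^2+ \sinh^2\!\rho\, d\theta^2+ dt^2$, and we put
\[
y= e^{\rho/2}, \qquad S= \sinh \rho.
\]
A \emph{slice} is a level set of $t$. A \emph{vertical plane} and a \emph{horocylinder} are the products with $\R$ of a geodesic and of a horocycle. For $f: \S^1 \to \R$ we write $|f|_{L^2(\S^1)}^2= \frac{1}{2\pi} \int_0^{2\pi} f^2 d\theta$ and $|f|_{\Cc^2}= \max(\sup|f|, \sup|f'|, \sup|f''|)$.

Surfaces are connected. On a CMC-$1/2$ surface, $N$ is the unit normal in the direction of the mean curvature vector, $A$ is the second fundamental form and $\nu= \lan N, \partial_t \ran$. An immersion of $\S^1 \times \R$ is \emph{Alexandrov embedded} if it extends to a proper immersion of $\ov{\D} \times \R$ with $N$ pointing inwards.

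A \emph{radial graph} is a surface $\rho= \rho(t, \theta)> 0$, where $(t,\theta) \in I \times \S^1$ and $I$ is an interval. Its mean curvature $H$ is always computed for the normal pointing towards the axis. For this normal, $\nu$ has the sign of $\rho_t$.

\section{Radial graphs} \label{sec:radial}

\subsection{The vertical flux}

The Hessian of $\cosh \rho$ is $\cosh \rho$ times the metric of $\H^2$. Hence on any CMC-$1/2$ surface
\begin{equation} \label{eq:lap}
\Delta t= \nu, \qquad \Delta \cosh \rho= (1+ \nu^2) \cosh \rho+ \lan \nabla \cosh \rho, N \ran \geq e^{-\rho}.
\end{equation}
By the first identity, the $1$-form $*dt- (\cosh \rho- 1) d\theta$ is closed on the surface oriented by $N$. Its integral along a closed curve is the \emph{vertical flux} $F$ \cite{KoKuSo}. The form has norm at most $2$, so
\begin{equation} \label{eq:length}
|F| \leq 2 \operatorname{Length}.
\end{equation}
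Along a level curve of a radial graph, oriented by $\theta$, we have
\[
F= \int_0^{2\pi} \Bigg( \frac{S^2+ \rho_\theta^2}{\sqrt{S^2(1+ \rho_t^2)+ \rho_\theta^2}}- \cosh \rho+ 1 \Bigg) d\theta.
\]
For $\rho \geq 1$ this gives, uniformly in $\rho_t$:
\begin{equation} \label{eq:flux}
F= 2\pi- \int_0^{2\pi} S \Big( 1- \frac{1}{\sqrt{1+ \rho_t^2}} \Big) d\theta+ O\Big( \max_\theta \frac{1+ \rho_\theta^2}{y^2} \Big).
\end{equation}
The integrand in \eqref{eq:flux} increases with $|y_t|$. It equals $y_t^2+ O(y^{-2})$ when $y_t$ is bounded.

For $0< \beta< 1$, the rotational annulus $A_\beta$ is the radial graph given by
\begin{equation} \label{eq:rot}
|t|= h_\beta(\rho)= \int_{-\log \beta}^{\rho} \frac{\cosh s- \beta}{\sqrt{2\beta \cosh s- 1- \beta^2}}\, ds.
\end{equation}
Its flux is $2\pi(1- \beta)$. Up to vertical translations, these annuli contain all the rotational CMC-$1/2$ radial graphs on which $\rho$ has a critical point \cite{SETo}.

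\subsection{Barriers}

Fix $\Lambda \geq 1$, and consider a radial graph $y= b(\theta) \psi(t)$ with $|\log b|_{\Cc^2} \leq \Lambda$, $|\psi'| \leq 8$ and $|\psi''| \leq 128/\psi$. By Appendix~\ref{sec:comp}, for large $\psi$:
\begin{equation} \label{eq:hsep}
2H= 1- \frac{2\psi''}{\psi}+ O(\psi^{-4}),
\end{equation}
where the constant depends only on $\Lambda$.

\begin{lemma} \label{lem:barrier}
There are $K, Y_0> 0$, depending only on $\Lambda$, with the following property. Let $E$ be a CMC-$1/2$ radial graph contained in $\{y \geq Y_0\}$, let $|\log b|_{\Cc^2} \leq \Lambda$ and $1/4 \leq \lambda \leq 4$, and put $w= y/b$. Then $w^2 \geq 2K$ on $E$, the function
\[
u_+= w+ \frac{K}{w}- \lambda t
\]
has no interior local maximum on $E$, and the function
\[
u_-= w- \frac{K}{w}- \lambda t
\]
has no interior local minimum on $E$.
\end{lemma}

\begin{proof}
In the region $w^2 \geq 2K$, the functions $u_\pm$ increase with $\rho$. Their level sets are radial graphs $y= b\psi(t)$ with
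\[
\psi'= \frac{\lambda}{1 \mp K\psi^{-2}} \in \Big[ \frac16, 8 \Big], \qquad \psi''= \mp \frac{2K \psi'^2}{\psi^3 (1 \mp K\psi^{-2})}.
\]
Thus $|\psi''| \leq 128/\psi$ and \eqref{eq:hsep} applies. If $K$ is large, the level sets of $u_+$ have $H> 1/2$ and those of $u_-$ have $H< 1/2$. Take $Y_0 \geq e^\Lambda \sqrt{2K}$.

At a local maximum of $u_+$, the graph $E$ would touch from inside a surface with $H> 1/2$. At a local minimum of $u_-$, it would be touched from inside by a surface with $H< 1/2$. Both are impossible.
\end{proof}

\subsection{Vertical ends}

\begin{definition}
An end has \emph{value at infinity} $\gamma \in \Cc^2(\S^1)$ if it is a radial graph, over $t \geq T$ for a top end or over $t \leq -T$ for a bottom end, such that $y= e^{-\gamma(\theta)} |t|+ O(1)$.
\end{definition}

This is the asymptotic behavior described in the introduction.

\begin{proposition} \label{prop:ends}
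Let $E$ be a CMC-$1/2$ top end with bounded curvature and value at infinity $\gamma$. Then $y_t \to e^{-\gamma}$ uniformly as $t \to +\infty$. Hence $E$ is eventually a vertical graph with $\nu> 0$. Its flux is $2\pi(1- |e^{-\gamma}|_{L^2(\S^1)}^2)$.
\end{proposition}

\begin{proof}
Let $\rho_0= 2\log t- 2\gamma$ and $v= \rho- \rho_0$, so that $|v| \leq C/t$. By \eqref{eq:hsep}, the graph of $\rho_0$ has $2H= 1+ O(t^{-4})$.

Take points $(t_n, \theta_n)$ with $t_n \to \infty$. Use the coordinates $t- t_n$ and $(\theta- \theta_n) \sinh \rho_0(t_n, \theta_n)$, and move the corresponding points of $E$ to a fixed point by isometries. The graph of $\rho_0$ converges locally in $\Cc^2$ to a horocylinder. So does $E$, because $v \to 0$ and the curvature is bounded.

Subtract the two equations \eqref{eq:meancurv}. We find that $t_n v$ solves a linear elliptic equation whose right hand side is $O(t_n^{-3})$, and whose coefficients converge locally uniformly to those of the flat Laplacian. A subsequence of $t_n v$ therefore converges locally in $\Cc^1$ to a bounded harmonic function on $\R^2$, which is constant.

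Thus $v_t= o(1/t)$ and $v_\theta/S= o(1/t)$. This means $y_t \to e^{-\gamma}$ and $\rho_\theta= o(y)$. The flux is then given by \eqref{eq:flux}.
\end{proof}

\section{Annuli between two slices} \label{sec:compact}

In this section and the next one, $\beta \in (0,1)$ and $\Lambda \geq 1$ are fixed. Unless otherwise stated, constants depend only on these two numbers. We consider pairs $\ba= (a_+, a_-)$ of smooth positive functions on $\S^1$ such that
\begin{equation} \label{eq:data}
|\log a_\pm|_{\Cc^2} \leq \Lambda, \qquad |a_+|_{L^2(\S^1)}^2= |a_-|_{L^2(\S^1)}^2= \beta.
\end{equation}
For large $L$, let $C_\pm$ be the curve $\{t= \pm L,\ y= La_\pm(\theta)\}$, and let $D_\pm$ be the horizontal disk it bounds.

\begin{definition}
A compact CMC-$1/2$ immersed annulus $\Sigma$ with boundary $C_+ \cup C_-$ is \emph{admissible} if:
\begin{itemize}
\item its interior lies in $\{|t|< L\}$, and it is transverse to the slices $\{t= \pm L\}$ along its boundary;
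\item the immersion extends to an immersion of a solid cylinder $W= \ov{\D} \times [-1,1]$, which maps the two end disks diffeomorphically onto $D_\pm$, with $N$ pointing into $W$.
\end{itemize}
\end{definition}

The curves $C_+$ and $C_-$, oriented by $\theta$, are then homologous in $\Sigma$. We denote their common flux by $F$.

\subsection{Alexandrov reflection}

\begin{lemma} \label{lem:reflect}
There is $R_0> 0$ such that, on the part of an admissible annulus where $\rho \geq R_0+ 1$:
\begin{equation} \label{eq:normal}
\lan N, \partial_\rho \ran< 0, \qquad |\lan N, \partial_\theta \ran| \leq 2\sinh R_0\, |\lan N, \partial_\rho \ran|.
\end{equation}
If $a_+$ and $a_-$ are constant, then $\lan N, \partial_\rho \ran< 0$ and $\lan N, \partial_\theta \ran= 0$ wherever $\rho> 0$.
\end{lemma}

\begin{proof}
Let $P_s$ be the vertical plane which cuts a given horizontal ray from the axis orthogonally at distance $s$. By Appendix~\ref{sec:refl} there is $R_0$ such that, for $s \geq R_0$, the curves $C_\pm$ are nowhere orthogonal to $P_s$, and the reflection through $P_s$ maps the part of $D_\pm$ strictly beyond $P_s$ into the interior of $D_\pm$.

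Apply the moving plane method \cite{Al} in $W$, letting $s$ decrease from $+\infty$. Reflections preserve the height. By the two properties above, the process cannot stop at a boundary point while $s \geq R_0$. If it stopped at an interior point, the maximum principle or the boundary point lemma would make $\Sigma$ symmetric with respect to $P_s$, which its boundary is not. Hence $\lan N, e \ran< 0$ on $\Sigma \cap P_s$ for $s \geq R_0$, where $e$ is the unit normal to $P_s$ pointing away from the axis.

Now fix a point of $\Sigma$, and a horizontal unit vector $e$ there making an angle $|\phi|< \pi/2$ with $\partial_\rho$. The vertical plane orthogonal to $e$ lies at distance $s$ from the axis, where $\sinh s= S\cos \phi$. So $\lan N, e \ran< 0$ whenever $\cos \phi \geq \sinh R_0/S$. Taking $\phi= 0$ and then the two extreme angles gives $\lan N, \partial_\rho \ran< 0$ and
\[
|\lan N, \partial_\theta \ran| \leq \frac{S \sinh R_0}{\sqrt{S^2- \sinh^2 R_0}}\, |\lan N, \partial_\rho \ran|.
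\]
This implies \eqref{eq:normal}, since $S \geq e\sinh R_0$ when $\rho \geq R_0+ 1$. For coaxial circles every $R_0> 0$ works, which proves the last claim.
\end{proof}

We enlarge the constant $Y_0$ of Lemma~\ref{lem:barrier} so that $Y_0> e^{(R_0+ 1)/2}$. In the region $\{y \geq Y_0\}$, an admissible annulus is then locally a radial graph with $|\rho_\theta| \leq 2\sinh R_0$, and $t$ has no critical point there.

Follow the level curves of $t$ downwards, starting from $C_+$. They remain closed graphs over $\theta$ as long as they stay in $\{y \geq Y_0\}$. In particular, if $y \geq Y_0$ on all of $\Sigma$, then $\Sigma$ is a radial graph.

\subsection{Narrow annuli}

\begin{definition}
An admissible annulus is \emph{narrow} if $\min y< Y_0$.
\end{definition}

\begin{lemma} \label{lem:gap}
For large $L$, an admissible annulus which is not narrow satisfies $\min y \geq e^{-\Lambda} L/4$.
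\end{lemma}

\begin{proof}
Such an annulus is a radial graph in $\{y \geq Y_0\}$. Apply Lemma~\ref{lem:barrier} with $b= e^{-\Lambda}$ and $\lambda= 1/4$. On the boundary $w \geq L$, so $u_- \geq 3L/4- K/L$ everywhere. Hence $w \geq u_-+ t/4 \geq L/2- K/L$.
\end{proof}

Thus being narrow is both an open and a closed condition on admissible annuli.

\begin{proposition} \label{prop:apriori}
There are constants $L_0, T_0, C$ such that, for $L \geq L_0$, every narrow annulus $\Sigma$ has the following properties:
\begin{enumerate}
\item $\Sigma \cap \{\pm t \geq T_0\}$ is a radial graph on which $|\rho_\theta| \leq C$ and $\big| y- a_\pm |t| \big| \leq C$. On $\Sigma \cap \{|t| \leq T_0\}$ we have $y \leq C$.
\item $a_\pm/2 \leq \pm y_t \leq 2a_\pm$ along $C_\pm$.
\item $|F- 2\pi(1- \beta)| \leq C/L$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the neck.} Follow the level curves downwards from $C_+$ until one of them meets $\{y= Y_0\}$, at a height $t_+$. They fill a radial graph $\Sigma^+$ over $[t_+, L]$. In the same way we get a radial graph $\Sigma^-$ over $[-L, t_-]$. These two pieces are disjoint in $\Sigma$, since otherwise they would cover it and $\Sigma$ would not be narrow. Let $\Sigma^0$ be the compact annulus between them.

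By the bound on $\rho_\theta$, the two boundary curves of $\Sigma^0$ lie in a fixed cylinder $\{\rho \leq R_1\}$. By \eqref{eq:lap}, so does $\Sigma^0$.

Choose $\epsilon> 0$ with $2\epsilon+ 2\sqrt{\epsilon \cosh R_1}< e^{-R_1}$. Let $\tau$ be the height of any point of $\Sigma^0$, and consider a maximum point of
\[
f= \cosh \rho- \epsilon(t- \tau)^2
\]
on $\Sigma^0$. There $f \geq 1$, so $|t- \tau| \leq T_1:= \sqrt{\cosh R_1/\epsilon}$. By \eqref{eq:lap}, at this point
\[
\Delta f \geq e^{-R_1}- 2\epsilon- 2\epsilon T_1> 0.
\]
The maximum is therefore on $\partial \Sigma^0$. So every point of $\Sigma^0$ is within height $T_1$ of $t_+$ or of $t_-$. As $\Sigma^0$ is connected, $|t_+- t_-| \leq 2T_1$.

\emph{Step 2: slopes at the boundary.} Let $\ell_+= L- t_+$ and $\ell_-= L+ t_-$. Apply Lemma~\ref{lem:barrier} on $\Sigma^+$ with $b= a_+$ and $\lambda \in [1/4, 4]$. On $C_+$ we have $w= L$, so $u_\pm$ are constant there. At height $t_+$ we have $w- K/w> 0$ and $w+ K/w \leq C_1$, for a fixed constant $C_1$.

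If $\lambda \ell_+ \leq L- C_1$, the maximum of $u_+$ is attained on $C_+$. Hence
\begin{equation} \label{eq:upper}
w \leq L+ \frac{K}{L}- \lambda(L- t) \ \text{ on } \Sigma^+, \qquad w_t \geq \lambda \ \text{ on } C_+.
\end{equation}
If $\lambda \ell_+ \geq L$, the minimum of $u_-$ is attained on $C_+$. Hence
\begin{equation} \label{eq:lower}
w \geq L- \frac{K}{L}- \lambda(L- t) \ \text{ on } \Sigma^+, \qquad w_t \leq \lambda \ \text{ on } C_+.
\end{equation}
The same holds on $\Sigma^-$, with $-t$, $a_-$, $\ell_-$ in place of $t$, $a_+$, $\ell_+$.

\emph{Step 3: the flux locates the neck.} By Step 1, $|\ell_++ \ell_-- 2L| \leq 2T_1$. By symmetry we may assume $\ell_+ \leq \ell_-$. Then $L- T_1 \leq \ell_- \leq 2L$ and $\ell_+ \leq L+ T_1$.

On $\Sigma^-$, use \eqref{eq:upper} with $\lambda= 1/4$ and \eqref{eq:lower} with $\lambda= L/\ell_-$. We get $0< -y_t \leq (1+ O(1/L)) a_-$ on $C_-$. By \eqref{eq:flux} and \eqref{eq:data},
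\[
1- \frac{F}{2\pi} \leq \beta+ O(1/L).
\]
On $\Sigma^+$, use \eqref{eq:upper} with $\lambda= \min\{2, (L- C_1)/\ell_+\}$, which is at least $1- O(1/L)$. By \eqref{eq:flux} and \eqref{eq:data} again,
\[
1- \frac{F}{2\pi} \geq \lambda^2 \beta- O(L^{-2}).
\]
Together these inequalities give $\lambda= 1+ O(1/L)$ and Point 3. Thus $\ell_+= L+ O(1)$, and so $\ell_-= L+ O(1)$. In other words $t_+$ and $t_-$ are bounded, and $\Sigma^0$ lies in a fixed compact set.

Finally, \eqref{eq:upper} and \eqref{eq:lower} now apply on both $\Sigma^\pm$, with $\lambda= (L- C_1)/\ell_\pm$ and $\lambda= L/\ell_\pm$ respectively. All these numbers are $1+ O(1/L)$, and Points 1 and 2 follow.
\end{proof}

From now on $L \geq L_0$, and we enlarge $L_0$ when needed. In particular $F \geq \pi(1- \beta)> 0$ for narrow annuli.

Integrate the second formula of \eqref{eq:lap} over $\Sigma \cap \{|t| \leq T\}$, for $T_0 \leq T \leq L$. By Point 1 the boundary curves have bounded length, so
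\begin{equation} \label{eq:area}
\operatorname{Area}(\Sigma \cap \{|t| \leq T\}) \leq C(T).
\end{equation}

\section{A compactness theorem} \label{sec:curv}

\subsection{Contacts with horocylinders}

For $\zeta \in \partial_\infty \H^2$, let $B_\zeta$ be a Busemann function tending to $-\infty$ at $\zeta$. Its level sets in $\H^2 \times \R$ are horocylinders. They have mean curvature $1/2$ for the normal $-\nabla B_\zeta$.

A \emph{$\zeta$-contact} of a CMC-$1/2$ surface is a point where $N= -\nabla B_\zeta$. Each point where $\nu= 0$ is a $\zeta$-contact for exactly one $\zeta$, which we denote by $G$. Near a $\zeta$-contact, the surface is the normal graph of $B_\zeta- \mathrm{const}$ over a horocylinder with the same mean curvature vector. This function solves a linear elliptic equation. By the theorem of Hartman and Wintner \cite{HaWi}, there are two possibilities:
\begin{itemize}
\item the surface is contained in the horocylinder;
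\item the contact is an isolated critical point of $B_\zeta$ on the surface, of index $-k$ with $k \geq 1$, and it is non degenerate when $k= 1$.
\end{itemize}

Let $\Sigma$ be compact, with $\nu \neq 0$ on its boundary. Only the second case can occur. Let $d(\Sigma)$ be the sum of the multiplicities $k$ of all $\zeta$-contacts. Then $-d(\Sigma)$ is the total index of the gradient of $B_\zeta|_\Sigma$ in the open set $\{\lan N, \nabla B_\zeta \ran< 0\}$, and the zeros in this set stay away from its frontier and from $\partial \Sigma$. So $d(\Sigma)$ does not depend on $\zeta$, and it is locally constant in $\Sigma$.

\begin{lemma} \label{lem:fold}
Let $\Sigma$ be a compact CMC-$1/2$ annulus with $\nu> 0$ on one boundary curve and $\nu< 0$ on the other. If $d(\Sigma)= 1$, then $\Gamma= \{\nu= 0\}$ is a single closed curve, which generates $\pi_1(\Sigma)$, and $G: \Gamma \to \partial_\infty \H^2$ is a homeomorphism.
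\end{lemma}

\begin{proof}
For each $\zeta$ there is exactly one $\zeta$-contact $p(\zeta)$, and it is non degenerate. So $p$ is continuous and inverse to $G$. The Jordan curve $\Gamma$ separates the two boundary curves because $\nu$ changes sign.
\end{proof}

By Point 2 of Proposition~\ref{prop:apriori}, $d$ is defined on narrow annuli. We denote by $\Mm(\ba, L)$ the set of narrow annuli with $d= 1$.

\subsection{The curvature estimate}

\begin{proposition} \label{prop:curv}
There is a constant $C$ such that $|A| \leq C$ on $\Sigma \cap \{|t| \leq L- 1\}$ for all $\Sigma \in \Mm(\ba, L)$. If $L$ is fixed and $\ba$ varies in a $\Cc^\infty$-compact set, then $|A|$ is uniformly bounded up to the boundary.
\end{proposition}

\begin{proof}
Distances in this proof are intrinsic. Suppose that $|A| \to \infty$ at points of a sequence $\Sigma_n \in \Mm(\ba_n, L_n)$. By the usual point-picking argument, there are points $q_n$, at distance tending to $0$ from these points, such that a subsequence of the surfaces rescaled at $q_n$ converges smoothly to a complete non flat minimal surface $M$ of $\R^3$. In the setting of the second statement $M$ may be bounded by a straight line, and we then extend it by Schwarz reflection. By Fujimoto's theorem \cite{Fu}, the Gauss map of a complete non flat minimal surface omits at most four points.

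\emph{Step 1: the points $q_n$ stay in a compact set.} Suppose that $\rho(q_n) \geq R_0+ 2$ along a subsequence. By \eqref{eq:normal}, the horizontal part of $N$ makes an angle at most $\pi/4$ with $-\partial_\rho$ near $q_n$. The Gauss image of $M$ then lies in a lune of angle $\pi/2$, or in two such lunes after reflection. This contradicts Fujimoto's theorem.

So $\rho(q_n)< R_0+ 2$. By Proposition~\ref{prop:apriori}, the $q_n$ stay in a fixed compact set far from $\partial \Sigma_n$. We may assume that they converge to a point $q \in \H^2 \times \R$.

\emph{Step 2: almost all contacts converge to $q$.} Let $Z$ be the finite set of those $\zeta$ for which the Gauss map of $M$ omits $-\nabla B_\zeta(q)$. This Gauss map is holomorphic and non constant, so each value it takes is taken with non zero local degree. If $\zeta_n \to \zeta \notin Z$, it follows that $\Sigma_n$ has a $\zeta_n$-contact at distance $o(1)$ from $q_n$. This must be the only one, $p_n(\zeta_n)$. Thus
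\begin{equation} \label{eq:conc}
\zeta_n \to \zeta \notin Z \quad \Longrightarrow \quad \operatorname{dist}(p_n(\zeta_n), q_n) \to 0.
\end{equation}
A second blow-up at a definite distance from $q_n$ would satisfy \eqref{eq:conc} too, with another finite set, and this is impossible. So for each $\delta> 0$, the curvature of $\Sigma_n \cap \{|t| \leq L_n- 1\}$ is uniformly bounded outside the ball of radius $\delta$ around $q_n$.

\emph{Step 3: the curve $\Gamma_n= \{\nu= 0\}$ shrinks to $q_n$.} Otherwise, along a subsequence and for some small $\delta> 0$, an arc of $\Gamma_n$ goes from distance $\delta$ to distance $2\delta$ from $q_n$. Take a point $x_n$ of this arc at distance $3\delta/2$. Small disks around $x_n$ subconverge to a CMC-$1/2$ disk $\Sigma'$ centered at a point $x$. Subarcs of $\Gamma_n$ subconverge to a continuum in $\Sigma'$ which is not a point and on which $\nu= 0$.

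By \eqref{eq:conc}, $G$ maps this continuum into $Z$, so $G$ is constant on it. Therefore $\Sigma'$ has non isolated $\zeta$-contacts for some $\zeta$, and it is contained in a horocylinder.

Two horizontal half-horocycles of this horocylinder start at $x$. Choose one which does not pass through $q$ after its starting point. By the curvature bound of Step 2 and unique continuation, the convergence of $\Sigma_n$ to the horocylinder propagates along every compact arc of this curve. So the surfaces $\Sigma_n$ contain points at bounded height with $\rho$ arbitrarily large. This contradicts Point 1 of Proposition~\ref{prop:apriori}.

\emph{Step 4: the flux.} We now know that $\Gamma_n$ lies in the ball of radius $\delta_n \to 0$ around $q_n$. Cut $\Gamma_n$ into arcs of length at most $\delta_n$, and join their endpoints to $q_n$ by minimizing geodesics. This writes $\Gamma_n$ as a product of loops of length at most $3\delta_n$. By Lemma~\ref{lem:fold} one of them is not null-homotopic, so its flux is a non zero integer multiple of the flux $F_n$ of $\Sigma_n$. Then \eqref{eq:length} gives $F_n \leq 6\delta_n$, whereas $F_n \geq \pi(1- \beta)$.
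\end{proof}

\subsection{Limits of narrow annuli}

We need the well known fact that Alexandrov embeddedness passes to smooth limits when the mean curvature is positive. It rests on a one-sided collar estimate, as in W.~H.~Meeks and G.~Tinaglia \cite{MeTi}. We recall the argument.

\begin{lemma} \label{lem:alex}
Let $\Sigma_n$ be CMC-$1/2$ annuli bounding immersed solid cylinders $W_n$, as in the definition of admissibility. Assume that they converge smoothly to an annulus $\Sigma$. Assume also that, in fixed neighborhoods of the two boundary slices, each of $\Sigma_n$ and $\Sigma$ reduces to a single radial graph. Then $\Sigma$ bounds such a solid cylinder too.
\end{lemma}

\begin{proof}
We claim that the distance from $\Sigma_n$ to its cut locus in $W_n$ is bounded below. This is clear near the end disks, where $W_n$ is embedded and converges. The focal distance is bounded below by the curvature bound.

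If the claim fails, the minimum of the cut distance is attained away from the end disks. It then gives a geodesic of $W_n$ of length $l_n \to 0$, orthogonal to $\Sigma_n$ at both ends, which locally minimizes the distance between the two sheets. Add the second variations of length in two orthonormal parallel normal directions. Since $\operatorname{Ric} \geq -1$ and $2H= 1$ at both ends, we get $0 \leq l_n- 2$, a contradiction.

So $\Sigma_n$ has a collar of fixed width in $W_n$. For large $n$, the surface $\Sigma$ is a small graph over $\Sigma_n$. Modifying the immersion of $W_n$ in this collar gives the required solid cylinder.
\end{proof}

\begin{theorem} \label{thm:compact}
Fix $L \geq L_0$. If $\ba_n \to \ba$ smoothly and $\Sigma_n \in \Mm(\ba_n, L)$, then a subsequence of $\Sigma_n$ converges smoothly to an element of $\Mm(\ba, L)$.
\end{theorem}

\begin{proof}
By \eqref{eq:area}, Proposition~\ref{prop:curv} and Schauder estimates, a subsequence converges smoothly to an immersed annulus $\Sigma$ bounded by $C_\pm$. By Point 2 of Proposition~\ref{prop:apriori}, the limit is transverse to the boundary slices and is a radial graph near each boundary curve. By Point 1, these two collars are the only parts of $\Sigma_n$ close to the boundary slices. So $\Sigma$ is admissible by Lemma~\ref{lem:alex}. It is narrow by Lemma~\ref{lem:gap}, and $d(\Sigma)= 1$ because $d$ is locally constant.
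\end{proof}

\section{Annuli with prescribed values at infinity} \label{sec:exist}

\subsection{The rotational case}

\begin{proposition} \label{prop:rot}
Let $\ba^0= (\sqrt{\beta}, \sqrt{\beta})$. For large $L$, the set $\Mm(\ba^0, L)$ has exactly one element. No non zero Jacobi function on this annulus vanishes on its boundary.
\end{proposition}

\begin{proof}
Let $\Sigma \in \Mm(\ba^0, L)$. By Lemma~\ref{lem:reflect}, the level curves starting from $C_+$ are circles centered on the axis. They cannot shrink to a point, since $\Sigma$ is not a disk. So $\Sigma$ is a rotational radial graph with the same radius $\rho_L= 2\log(L\sqrt{\beta})$ at both ends. Hence $\Sigma= A_{\beta'} \cap \{|t| \leq L\}$ for some $\beta' \in (0,1)$ with
\[
h_{\beta'}(\rho_L)= L.
\]
By Point 3 of Proposition~\ref{prop:apriori}, $\beta'= \beta+ O(1/L)$.

For large $s$, the integrand of $h_{\beta'}$ in \eqref{eq:rot} is $\frac{e^{s/2}}{2\sqrt{\beta'}} (1+ O(e^{-s}))$, and this expansion can be differentiated in $\beta'$. For fixed large $\rho$, the number $h_{\beta'}(\rho)$ depends smoothly on $\beta'$. So, on a fixed interval around $\beta$,
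\[
h_{\beta'}(\rho_L)= L\sqrt{\beta/\beta'}+ O(1) \quad \text{in the $\Cc^1$ sense in $\beta'$.}
\]
For large $L$, the equation $h_{\beta'}(\rho_L)= L$ thus has exactly one solution in this interval, and $\partial_{\beta'} h_{\beta'}(\rho_L) \neq 0$ there.

The corresponding annulus is admissible, and it is narrow by Lemma~\ref{lem:gap}. It is vertical only along its neck, a circle of radius $R= -\log \beta'$, on which $G$ is bijective. Its principal curvatures there are $\coth R$ and $1- \coth R$, while those of a horocylinder are $1$ and $0$. So the contacts are non degenerate and $d= 1$.

Now decompose a Jacobi function vanishing on the boundary into Fourier modes. The rotational Jacobi functions are spanned by $\nu$, which is odd in $t$, and by the variation in $\beta'$, which is even. Neither vanishes at $t= L$, so the mode $0$ is zero. A horizontal translation gives the Jacobi function $(1+ \rho_t^2)^{-1/2} \cos \theta$, whose coefficient is positive on $[-L, L]$. By Sturm comparison, all modes of order at least $1$ are zero.
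\end{proof}

\subsection{The degree argument}

Given $\ba$, define a path $\ba^\sigma$, for $\sigma \in [0,1]$, by
\[
(a_\pm^\sigma)^2= (1- \sigma)\beta+ \sigma a_\pm^2.
\]
It joins $\ba^0$ to $\ba$ and preserves both $L^2$-norms. After enlarging $\Lambda$ by an amount depending only on $\Lambda$, all the pairs $\ba^\sigma$ satisfy \eqref{eq:data}.

\begin{proposition} \label{prop:degree}
For $L \geq L_0$, the set $\Mm(\ba, L)$ is not empty.
\end{proposition}

\begin{proof}
We use White's argument \cite{Wh} with finite dimensional families of boundaries, as D.~M\'aximo, I.~Nunes and G.~Smith do in \cite{MaNuSm}. The set
\[
\Ss= \{ (\sigma, \Sigma) \mid \Sigma \in \Mm(\ba^\sigma, L) \}
\]
is compact by Theorem~\ref{thm:compact}. Let $E \subset \Cc^\infty(\S^1)^2$ be a finite dimensional subspace. Let $\Zz$ be the set of triples $(\sigma, e, \Sigma)$, where $e \in E$ and $\Sigma$ is an immersed CMC-$1/2$ annulus bounded by the curves
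\[
t= \pm L, \qquad \rho= 2\log(La_\pm^\sigma)+ e_\pm.
\]
All the conditions defining $\Mm$ are open. So $\Ss$ is an open subset of $\Zz \cap \{e= 0\}$.

Fix $(\sigma, \Sigma) \in \Ss$, and a vector field transverse to $\Sigma$ which equals $\partial_\rho$ near $\partial \Sigma$. Nearby annuli are the graphs along this field of functions $u \in \Cc^{2,\alpha}(\Sigma)$. The map $u \mapsto (H(u), u|_{\partial \Sigma})$ is Fredholm of index $0$.

By Green's formula, the differential of $(u, e) \mapsto (H(u), u|_{\partial \Sigma}- e)$ at $(0,0)$ is onto unless some Jacobi function $f \not\equiv 0$ vanishes on $\partial \Sigma$ and satisfies
\[
\int_{\partial \Sigma} e\, \lan \partial_\rho, N \ran\, \partial_n f= 0 \quad \text{for all } e \in E,
\]
where $\partial_n$ is the conormal derivative. The Jacobi functions vanishing on $\partial \Sigma$ form a finite dimensional space. By unique continuation, $\partial_n f \not\equiv 0$ for each of them other than $0$. So the differential is onto for a suitable $E$. Since surjectivity is an open condition and $\Ss$ is compact, a single $E$ works for all points of $\Ss$.

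Near $\Ss$, the set $\Zz$ is then a smooth manifold of dimension $\dim E+ 1$, with boundary at $\sigma \in \{0, 1\}$. Suppose that $\Mm(\ba, L)$ is empty. Choose a relatively compact open neighborhood $\Uu$ of $\Ss$ in this manifold such that $\ov{\Uu} \cap \{e= 0\}= \Ss$ and $\sigma< 1$ on $\ov{\Uu}$.

For a small generic $e \in E$, the fiber of $\Uu$ over $e$ is a compact $1$-manifold by Sard's theorem. Its boundary lies in $\{\sigma= 0\}$. By Proposition~\ref{prop:rot} and the implicit function theorem, this boundary is a single point. That is impossible.
\end{proof}

\subsection{Complete annuli}

\begin{theorem} \label{thm:main}
Let $\gamma_\pm \in \Cc^2(\S^1)$ satisfy $|e^{-\gamma_+}|_{L^2(\S^1)}^2= |e^{-\gamma_-}|_{L^2(\S^1)}^2= \beta< 1$. There exists a properly immersed, Alexandrov embedded CMC-$1/2$ annulus $\Sigma$ whose top and bottom ends have values at infinity $\gamma_+$ and $\gamma_-$. Moreover:
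\begin{enumerate}
\item $\Sigma$ has bounded curvature, its ends are vertical graphs, and its flux is $2\pi(1- \beta)$;
\item $\Sigma$ is vertical exactly along one closed curve, which separates the two ends.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose smooth pairs $\ba_n$ which converge in $\Cc^2$ to $(e^{-\gamma_+}, e^{-\gamma_-})$ and satisfy \eqref{eq:data} for a fixed $\Lambda$. Let $L_n \to \infty$. By Proposition~\ref{prop:degree} there exist annuli $\Sigma_n \in \Mm(\ba_n, L_n)$.

For each $T> T_0$ and large $n$, the piece $\Sigma_n \cap \{|t| \leq T\}$ is an annulus contained in a fixed compact set, by Proposition~\ref{prop:apriori}. Its area and curvature are bounded, by \eqref{eq:area} and Proposition~\ref{prop:curv}. So a subsequence converges smoothly on compact sets to a properly immersed CMC-$1/2$ surface $\Sigma$ of bounded curvature. On $\Sigma$ we have
\[
\big| y- e^{-\gamma_\pm} |t| \big| \leq C \ \text{ for } \pm t> T_0, \qquad y \leq C \ \text{ for } |t|< T_0.
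\]

We check that $\Sigma$ is transverse to $\partial_\rho$ where $\rho> R_0+ 1$. At such a point, let $Y$ be the Killing field of the horizontal translations along the radial geodesic through the point. The inequalities \eqref{eq:normal} pass to the limit in their weak form, so the Jacobi function $\lan N, Y \ran$ is non positive nearby. If it vanished at the point, it would vanish identically by the maximum principle and unique continuation. Then $\Sigma$ would be invariant under these translations, which contradicts the bounds on $y$.

After enlarging $T_0$, the two parts $\Sigma \cap \{\pm t \geq T_0\}$ are therefore radial graphs. Hence $\Sigma$ is an annulus, and its ends have values at infinity $\gamma_\pm$. By Lemma~\ref{lem:alex}, the piece $\Sigma \cap \{|t| \leq T\}$ bounds an immersed solid cylinder for large $T$. Adding the two solid regions enclosed by the ends shows that $\Sigma$ is Alexandrov embedded. Point 1 follows from Proposition~\ref{prop:ends}.

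That proposition also gives $T$ such that $\pm \nu> 0$ on $\Sigma \cap \{\pm t \geq T\}$. For large $n$, the function $\nu$ then has opposite signs on the two boundary curves of $\Sigma_n \cap \{|t| \leq T\}$ and does not vanish on them. So this piece contains the whole connected curve $\Gamma_n$, and it has $d= 1$. Thus $d(\Sigma \cap \{|t| \leq T\})= 1$, and Point 2 follows from Lemma~\ref{lem:fold}.
\end{proof}

\subsection{Annuli with arbitrary axes}

\begin{theorem} \label{thm:axes}
Let $\beta \in (0,1)$ and $x_+, x_- \in \H^2$. There is an Alexandrov embedded CMC-$1/2$ annulus whose top and bottom ends are asymptotic, for the horizontal hyperbolic distance, to the copies of $A_\beta$ with axes $\{x_+\} \times \R$ and $\{x_-\} \times \R$ respectively.
\end{theorem}

\begin{proof}
Let $P_x$ be the Poisson kernel of $x \in \H^2$, a smooth positive function with mean value $1$ on $\S^1$. The distance from $x$ to the point $(\rho, \theta)$ is $\rho- \log P_x(\theta)+ O(e^{-\rho})$. The ends of $A_\beta$ satisfy $y= \sqrt{\beta}\, |t|+ O(1)$. So the ends of its copy with axis $\{x\} \times \R$ satisfy $y= \sqrt{\beta P_x}\, |t|+ O(1)$.

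Apply Theorem~\ref{thm:main} with $e^{-2\gamma_\pm}= \beta P_{x_\pm}$. At height $t$, the radius $\rho$ of each end differs from that of the corresponding rotational end by $O(1/|t|)$.
\end{proof}

\appendix

\section{Mean curvature of a radial graph} \label{sec:comp}

Put $p= \rho_t$ and $q= \rho_\theta/S$. The mean curvature of a radial graph is half the divergence of the normalized gradient of $\rho- \rho(t, \theta)$. This gives
\begin{equation} \label{eq:meancurv}
2H= \frac{(1+ p^2+ 2q^2) \coth \rho- (1+ q^2) \rho_{tt}+ 2pq\, \rho_{t\theta}/S- (1+ p^2) \rho_{\theta\theta}/S^2}{(1+ p^2+ q^2)^{3/2}}.
\end{equation}
For $y= b(\theta) \psi(t)$ we have $\rho= 2\log b+ 2\log \psi$. So $\rho_{t\theta}= 0$, and each of $q^2$, $\rho_{\theta\theta}/S^2$ and $\coth \rho- 1$ is $O(\psi^{-4})$. Under the assumptions of \eqref{eq:hsep},
\[
p= \frac{2\psi'}{\psi}= O(\psi^{-1}), \qquad \rho_{tt}= \frac{2\psi''}{\psi}- \frac{p^2}{2}= O(\psi^{-2}).
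\]
Hence $2H= 1- p^2/2- \rho_{tt}+ O(\psi^{-4})$, which is \eqref{eq:hsep}.

\section{Reflections of the boundary disks} \label{sec:refl}

The disks $D_\pm$ have the form $\{\rho \leq g(\theta)\}$ with $g> 0$ and $|g'| \leq 2\Lambda$. Take Fermi coordinates $(u, v)$ along the geodesic $\theta \in \{0, \pi\}$, so that
\[
\cosh \rho= \cosh u \cosh v, \qquad \tan \theta= \frac{\tanh v}{\sinh u}.
\]
The plane $P_s$ is $\{u= s\}$, and the reflection through it exchanges $(s+ r, v)$ and $(s- r, v)$. Let $f= \rho- g(\theta)$.

For $u> 0$ we have $\rho_u \geq \tanh u$ and $|\theta_u| \leq \cosh u/\sinh^2 u$. So there is $R_0$, depending only on $\Lambda$, such that $f_u> 0$ for $u \geq R_0/2$. Let $s \geq R_0$. Then the boundary curve is not orthogonal to $P_s$, and $f(s- r, v)< f(s+ r, v)$ for $0< r \leq s/2$.

For $r \geq s/2$, we have
\[
\rho(s+ r, v)- \rho(s- r, v) \geq \log \frac{\cosh(s+ r)}{\cosh(s- r)} \geq \log \frac{\cosh(3s/2)}{\cosh(s/2)}.
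\]
If $R_0$ is large, the right hand side exceeds $2\pi \Lambda$, which bounds the oscillation of $g$. So $f(s- r, v)< f(s+ r, v)$ in this case as well. In both cases, a point of the disk strictly beyond $P_s$ is reflected into the interior of the disk.

\end{document}
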